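# Calabi–Yau models of some Siegel threefolds by repeated blow-up

Claude

*Autonomous unpublished manuscript*

## Introduction

Freitag and Salvati Manni proved in [FS2] that a large family of Siegel modular threefolds have weak Calabi–Yau models. We give a shorter and more elementary proof. Like theirs, it starts from the variety of van Geemen and Nygaard [GN], which is the intersection of four quadrics in $P^7(\mathbb C)$:

$$\mathcal X:\qquad F_b:=Y_b^2-\sum_{a\in\mathbb F_2^2}(-1)^{a\cdot b}X_a^2=0\qquad(b\in\mathbb F_2^2).$$

The groups involved are the following. Write $M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in\mathrm{Sp}(2,\mathbb Z)$. Let $\Gamma_2[l]$ be the principal congruence subgroup of level $l$, and let $\Gamma_{2,0}[l]$ be defined by $C\equiv0\bmod l$. Put

$$\begin{aligned}
\Gamma_2[2,4]&=\{M\in\Gamma_2[2];\ \operatorname{diag}B\equiv\operatorname{diag}C\equiv0\bmod4\},\\
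\Gamma'&=\{M\in\Gamma_2[2,4];\ C\equiv0\bmod 4,\ \operatorname{diag}C\equiv0\bmod8,\ \det D\equiv\pm1\bmod8\}.
\end{aligned}$$

Adjoining the Fricke involution $J$, with $JZ=-(2Z)^{-1}$, to $\Gamma_{2,0}[2]$ gives an extension $\hat\Gamma_{2,0}[2]$ of index two. Its subgroup $\hat\Gamma_{2,0}[2]_{\mathfrak n}$ is the kernel of the character given by $\hat\chi_{\mathfrak n}(J)=1$ and

$$\hat\chi_{\mathfrak n}(M)=\varepsilon(M)\,\mathrm i^{\alpha+\beta+\gamma},\qquad C\,{}^tD=\begin{pmatrix}\alpha&\beta\\ \beta&\gamma\end{pmatrix},\qquad M\in\Gamma_{2,0}[2].$$

Here $\varepsilon$ is the non-trivial character of $\mathrm{Sp}(2,\mathbb Z)$. We write $X(\Gamma)$ for the Satake compactification of $\mathbb H_2/\Gamma$.

**Theorem** (Freitag, Salvati Manni). *Let $\Gamma'\subset\Gamma\subset\hat\Gamma_{2,0}[2]_{\mathfrak n}$. Then $X(\Gamma)$ has a desingularization, in the category of complex spaces, which carries a nowhere vanishing holomorphic three-form and has first Betti number zero.*

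Our construction gives a little more.

**Supplement.** *The desingularization has finite fundamental group. If $[\Gamma:\Gamma']$ is a power of two, it can be chosen as a small resolution of a projective threefold whose only singularities are nodes.*

The proof in [FS2] determines the stabilizer of a node, a group of order 128, by explicit computation. Its subgroups are sorted into four types, a check left to the reader or to a computer, and each type is treated separately. That proof also needs the existence of crepant resolutions for all finite subgroups of $\mathrm{SL}(3,\mathbb C)$ ([Ro], [BKR]) and Roan's lemma on gluing crepant resolutions. The sequel [FS3] quotes the theorem from [FS2], and we know of no other proof.

We use none of these steps. The idea is to keep the nodes until the end. If one divides a nodal threefold by an involution preserving a volume form and blows up the image of the fixed locus, the result is again a nodal threefold with a volume form. For 2-groups this gives an immediate induction, and a factor 3 in the group order costs little more. All we need to know about the stabilizer of a node is that it has no element of order three.

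Several ingredients are not new. The two blow-ups for an involution at a node occur, in a slightly different form, in [FS2, §5]. A two-step resolution for the four-group at a smooth point is used in [FS1, §2]. Resolving a quotient of a manifold in stages is a familiar method; see [It], [Jo], [CH] and recently [CST]. Quotients of a node by groups that preserve its small resolutions are studied in [DMS]. Our contribution is the induction within the class of nodal threefolds, in which it does not matter whether a small resolution is preserved.

Sections 1 and 2 derive the required known facts about $\mathcal X$ from classical theta theory. The new argument is in Sections 3 and 4.

## 1. The complete intersection and its nodes

A *node* is a singularity isomorphic to the origin of $Q=\{xy=zw\}\subset\mathbb C^4$. The projection $\mathcal X\to P^3(\mathbb C)$ given by the $X_a$ is finite, so $\mathcal X$ is a complete intersection of dimension three.

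**1.1 Lemma.** *Every singular point of $\mathcal X$ is a node, and exactly two of the $Y_b$ vanish there.*

*Proof.* Let $H=((-1)^{a\cdot b})$, so that $H^2=4E$. Let $s(v)$ be the number of non-zero entries of $v\in\mathbb C^4$. If one of $s(v)$, $s(Hv)$ is 1, the other is 4. Hence $s(v)+s(Hv)\ge4$ for $v\ne0$, with equality only if both terms are 2.

At a singular point put $\xi=(X_a^2)\neq0$, so that $H\xi=(Y_b^2)$. For some $\lambda\neq0$ the gradient of

$$\sum\lambda_bF_b=\sum\lambda_bY_b^2-\sum(H\lambda)_aX_a^2$$

vanishes at the point. Thus $\lambda$ and $H\xi$ have disjoint supports, and so do $H\lambda$ and $\xi$. By the inequality all four supports have two elements. So exactly two $Y_b$ and two $X_a$ vanish. Moreover $\lambda$ is unique up to a factor, since otherwise there would be a solution with $s(\lambda)=1$.

The Jacobian therefore has rank three, and its columns for the four vanishing coordinates are zero. Three of the equations define a smooth fourfold on which these four coordinates are local parameters. The remaining equation $\sum\lambda_bF_b$ is a non-degenerate quadratic form in them. □

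In particular $\mathcal X$ is normal and irreducible. By adjunction the residue

$$\omega=\operatorname{Res}\frac{\Omega}{\prod_b F_b},$$

where $\Omega$ is the standard section of $K_{P^7}(8)$, is a holomorphic three-form without zeros on $\mathcal X_{\rm reg}$.

With $Z[g]={}^tgZg$, the theta series

$$Y_b(Z)=\sum_{g\in\mathbb Z^2}(-1)^{b\cdot g}e^{\pi\mathrm iZ[g]},\qquad X_a(Z)=\sum_{g\in\mathbb Z^2}e^{2\pi\mathrm iZ[g+a/2]}$$

satisfy $F_b=0$ by the addition formula. We use two classical results about theta series.

1. The $X_a$ define an isomorphism $X(\Gamma_2[2,4])\cong P^3(\mathbb C)$ ([Ig], [Ru]).
2. Let $P$ be a positive definite $2\times2$ matrix such that $P$ and $8P^{-1}$ are integral with even diagonal. Put $\theta_P(W)=\sum_{G\in\mathbb Z^{2\times2}}e^{\pi\mathrm i\operatorname{tr}({}^tGPGW)}$. For $M\in\Gamma_{2,0}[8]$ and $d=\det D$ one has ([An, Chap. 2])
$$\theta_P(MW)=\operatorname{sgn}(d)\Bigl(\frac{-\det P}{|d|}\Bigr)\det(CW+D)\,\theta_P(W).$$

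The next statement is essentially due to [GN]. We prove it in order to identify the group. The comparison of two binary forms is taken from [FS2, §1].

**1.2 Proposition.** *The eight theta series induce an isomorphism $X(\Gamma')\cong\mathcal X$.*

*Proof.* We first show that the functions $Y_b/X_0$ are $\Gamma'$-invariant. In the variable $W=Z/2$, the products $Y_0X_0$ and $X_0^2$ are the series $\theta_P$ for $P=\operatorname{diag}(2,4)$ and $\operatorname{diag}(4,4)$. An element of $\Gamma_2[2]\cap\Gamma_{2,0}[4]$ acts on $W$ through $\Gamma_{2,0}[8]$, with the same block $D$. It therefore multiplies $Y_0/X_0$ by $\bigl(\frac2{|d|}\bigr)$, which is 1 if $d\equiv\pm1\bmod8$.

The function $Y_b/X_0$ arises from $Y_0/X_0$ by the translation $Z\mapsto Z+S$, where $S$ is diagonal with diagonal $b$. Conjugation by this translation preserves $\Gamma_2[2]$ and replaces $(C,D)$ by $(C,D-CS)$. For $M\in\Gamma'$ we have
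$$\det(D-CS)\equiv d-\operatorname{tr}(CS)\equiv d\bmod8 .$$
So all $Y_b/X_0$ are invariant.

Next, $[\Gamma_2[2,4]:\Gamma']\le16$. Indeed, $C/2\bmod2$ is symmetric with zero diagonal and defines a homomorphism to a group of order 2. On its kernel, $\operatorname{diag}(C/4)\bmod2$ and $\pm d\bmod8$ define a homomorphism to a group of order 8, with kernel $\Gamma'$.

On the other hand, the $Y_b^2$ are four distinct irreducible quadrics in the $X_a$. Hence the $Y_b/X_0$ generate an extension of degree 16 of the function field of $P^3(\mathbb C)$. So $X(\Gamma')$ and $\mathcal X$ have the same function field. Both are normal and finite over $P^3(\mathbb C)$, and therefore they agree. □

## 2. The action of the modular group

The group $\Gamma_{2,0}[2]$ is generated by

$$T_S=\begin{pmatrix}E&S\\0&E\end{pmatrix},\qquad R_U=\begin{pmatrix}U&0\\0&{}^tU^{-1}\end{pmatrix},\qquad JT_SJ^{-1}=\begin{pmatrix}E&0\\-2S&E\end{pmatrix},$$

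with $S$ integral symmetric and $U\in\mathrm{GL}(2,\mathbb Z)$. Matrices of these shapes generate $\Gamma_2[2]$ ([Mu, Appendix to II.5]), and the first two kinds generate $\Gamma_{2,0}[2]/\Gamma_2[2]$. Thus $T_S$, $R_U$ and $J$ generate $\hat\Gamma_{2,0}[2]$.

Let $\operatorname{sgn}U$ be the sign of the permutation of $\mathbb F_2^2$ induced by $U$. The values of $\varepsilon$ on the generators are ([Ma])
$$\varepsilon(T_S)=(-1)^{s_{11}+s_{12}+s_{22}},\qquad\varepsilon(R_U)=\operatorname{sgn}U .$$

**2.1 Proposition.** *The group $\hat\Gamma_{2,0}[2]$ acts on $\mathcal X=X(\Gamma')$ with kernel $\Gamma'$. It acts on $\omega$ by the character $\hat\chi_{\mathfrak n}$.*

*Proof.* Up to a common factor, the generators transform the theta series as in the following table. The first two rows are read off from the series, and the third is theta inversion.

| | $Y_b\mapsto$ | $X_a\mapsto$ | $F_b\mapsto$ | factor of $\omega$ |
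|---|---|---|---|---|
| $T_S$ | $Y_{b+\operatorname{diag}S}$ | $\mathrm i^{S[a]}X_a$ | $F_{b+\operatorname{diag}S}$ | $(-1)^{s_{11}+s_{12}+s_{22}}$ |
| $R_U$ | $Y_{U^{-1}b}$ | $X_{{}^tUa}$ | $F_{U^{-1}b}$ | $\operatorname{sgn}U$ |
| $J$ | $2X_b$ | $Y_a$ | $-\sum_a(-1)^{a\cdot b}F_a$ | $1$ |

So the group acts on $\mathcal X$. A linear substitution multiplies the residue $\omega$ by its determinant on the eight variables, divided by its determinant on the four equations. These quotients are
$$\frac{(-1)^{s_{11}+s_{12}+s_{22}}}{1},\qquad \frac1{\operatorname{sgn}U},\qquad \frac{16}{16}.$$
This gives the last column, which agrees with $\hat\chi_{\mathfrak n}$.

An element acting trivially on $\mathcal X$ moves each $Z$ within its $\Gamma'$-orbit. Since $\Gamma'$ is countable and contains $-E$, the element belongs to $\Gamma'$. □

**2.2 Lemma.** *The group $\hat\Gamma_{2,0}[2]/\Gamma'$ has order $3\cdot2^k$ for some $k$. The stabilizer of every node is a 2-group.*

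*Proof.* The quotient $\Gamma_{2,0}[2]/\Gamma_2[2]$ has order 48, the quotient $\Gamma_2[2]/\Gamma_2[8]$ is a 2-group, and $\Gamma_2[8]\subset\Gamma'$. This gives the order.

By Sylow's theorem every subgroup of order three is conjugate to the one generated by $R_U$, where $U$ has order three. This element permutes three of the $Y_b$ cyclically, so it preserves no pair of them. By 1.1 it fixes no node. □

## 3. Quotients by groups of order at most four

A *nodal threefold* is a connected three-dimensional complex space $V$ whose singular points are nodes. A *volume form* on $V$ is a holomorphic three-form without zeros on $V_{\rm reg}$. Since nodes are normal, two volume forms differ by an invertible holomorphic function on $V$. In this section $V$ is a nodal threefold with volume form $\omega$, and all groups are finite groups of automorphisms of $V$ preserving $\omega$.

**3.1 Definition.** *A nodal model of $V/K$ is a nodal threefold $V'$ with a proper bimeromorphic holomorphic map $V'\to V/K$, such that the form induced by $\omega$ extends to a volume form on $V'$. A smooth nodal model is called a crepant resolution.*

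The stabilizer of a smooth point can be linearized and then lies in $\mathrm{SL}(3,\mathbb C)$. Hence $K$ acts freely outside codimension two, and $\omega$ induces a form without zeros on $(V/K)_{\rm reg}$. Over this locus a crepant resolution has non-vanishing Jacobian, so it is biholomorphic there.

We call a group *small* if it has order 2 or 3 or is the four-group $(\mathbb Z/2\mathbb Z)^2$. Below, $\zeta$ is a primitive $p$-th root of unity.

**3.2 Lemma.** *Let a small group $N$ fix $a\in V$. If $a$ is a node, assume that $N$ has order two. Then the action near $a$ is isomorphic to one of the following actions near the origin.*

*(A) The hypersurface $xy=f(z,w)$, where $f=z$ or $f=zw$, with the group generated by $(x,y,z,w)\mapsto(\zeta x,\zeta^{-1}y,z,w)$, where $p=2$ or $3$.*

*(B) The space $\mathbb C^3$ with $p=3$, or the cone $Q$ with $p=2$, with the group generated by the scalar $\zeta$.*

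*(C) The space $\mathbb C^3$ with the sign changes of determinant one.*

*Proof.* At a smooth point, diagonalize $N\subset\mathrm{SL}(3,\mathbb C)$. One obtains (B), (C), or a generator with eigenvalues $\zeta,\zeta^{-1},1$. The last case is (A) with $f=z$ and coordinates $x,y,w$.

Let $a$ be a node and $N=\langle\sigma\rangle$. Embed the germ equivariantly in its tangent space $\mathbb C^4$, on which $\sigma$ acts linearly. A local equation $F$ satisfies $\sigma^*F=hF$ for a unit $h$ with $\lambda:=h(0)=\pm1$. After replacing $F$ by $F+\lambda\sigma^*F$ we have $\sigma^*F=\lambda F$.

The volume form $\operatorname{Res}(dx_1\wedge\dots\wedge dx_4/F)$ is multiplied under $\sigma$ by $\det\sigma/\lambda$. It differs from the invariant form $\omega$ by a unit. Evaluating this unit at $a$ gives $\det\sigma=\lambda$.

Let $q$ be the quadratic part of $F$; it is non-degenerate. If $\lambda=-1$, then $q$ vanishes on both eigenspaces of $\sigma$. Both then have dimension two, so $\det\sigma=1$, a contradiction. Thus $\lambda=\det\sigma=1$.

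We now apply the equivariant Morse lemma, recalling its standard proof. Taylor's formula with integral remainder writes $F(v)=\langle L(v)v,v\rangle$, where $\langle\ ,\ \rangle$ is the bilinear form of $q$ and $L(v)$ is self-adjoint with $L(0)=E$. The coordinate change $v\mapsto L(v)^{1/2}v$ commutes with $\sigma$ and turns $F$ into $q$.

The eigenspaces of $\sigma$ are orthogonal, and the one for $-1$ has dimension 2 or 4. These cases are (A) with $f=zw$ and (B), respectively. □

For any group $N$, let $\operatorname{Bl}(V,N)$ be the blow-up of $V/N$ along the image of the set of points with non-trivial stabilizer, taken with its reduced structure. This construction is local on $V/N$. Every automorphism of $V$ that normalizes $N$ acts on $\operatorname{Bl}(V,N)$.

**3.3 Proposition.** *Let $N$ be small, and assume that the stabilizer in $N$ of every node has order at most two. Then $\operatorname{Bl}(V,N)$ is a nodal model of $V/N$, and its nodes lie over nodes of $V$.*

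*Proof.* It suffices to treat the three cases of 3.2. In each we may replace $\omega$ by any invariant volume form $\alpha$, since the ratio is an invariant unit.

(A) Take $\alpha=\frac{dx}x\wedge dz\wedge dw$. With $u=x^p$ and $v=y^p$, the quotient is $uv=f^p$, and the centre has the ideal $(u,v,f)$. The blow-up is covered by $p$ charts with coordinates

$$s=u/f^j,\quad t=f^{j+1}/u,\quad z,\quad w\qquad(0\le j<p).$$

The centre is generated by $u$ in the first chart, by $v$ in the last, and by $f$ in the middle one if $p=3$. Each chart is the hypersurface $st=f(z,w)$, a copy of the space we started from. Since $f$ depends only on $z$ and $w$,

$$\frac{ds}s\wedge dz\wedge dw=p\,\alpha .$$

So $\alpha$ is a volume form on each chart. Nodes occur only for $f=zw$, and they lie over the origin.

(B) Take $\alpha=dx\wedge dz\wedge dw$ on $\mathbb C^3$, and $\alpha=\frac{dx}x\wedge dz\wedge dw$ on $Q$. The quotient is the cone over $P^2$ or $P^1\times P^1$, embedded by $\mathcal O(p)$. Blowing up its vertex gives the total space of $\mathcal O(-p)$. Up to symmetry, every chart is a $\mathbb C^3$ with coordinates $x^p$, $z/x$, $w/x$. In both cases

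$$d(x^p)\wedge d(z/x)\wedge d(w/x)=p\,\alpha .$$

(C) Take $\alpha=dx\wedge dy\wedge dz$. The invariants are generated by $x^2,y^2,z^2,xyz$, and the centre has the ideal $(xyz,\,x^2y^2,\,y^2z^2,\,z^2x^2)$. Its four generators give four charts $\mathbb C^3$, with coordinates

$$\Bigl(\frac{xy}z,\frac{yz}x,\frac{zx}y\Bigr),\qquad\Bigl(x^2,y^2,\frac z{xy}\Bigr),$$

and the two cyclic permutations of the second triple. Each triple consists of independent monomials with product $xyz$. So the wedge product of their differentials is a non-zero constant multiple of $\alpha$. □

## 4. Construction of the Calabi–Yau model

**4.1 Lemma.** *A non-trivial group $K$ of order $2^k$ or $3\cdot2^k$ has a small normal subgroup.*

*Proof.* Let $S$ be a Sylow 2-subgroup, and let $S_0\subset S$ be the kernel of the action of $K$ on $K/S$. If $S_0$ is trivial, then $K$ embeds in the symmetric group on three letters and the claim is clear.

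Otherwise $S_0$ contains an involution that is central in $S$. Either it is central in $K$, or it has three conjugates. These lie in the centre of $S_0$, so they commute. Their product is either a central involution of $K$ or the identity. In the second case they generate a normal four-group. □

**4.2 Theorem.** *Let $V$ be a compact nodal threefold with a volume form. Let $K$ be a group of automorphisms of order $2^k$ or $3\cdot2^k$ that preserves the form. If the stabilizers of the nodes are 2-groups, then $V/K$ has a crepant resolution.*

*Proof.* We use induction on the order of $K$. If $K$ is trivial, blow up the ideal $(x,z)$ in a neighbourhood of each node $xy=zw$. This small resolution replaces the node by a curve, across which the volume form extends without zeros.

Now let $K$ be non-trivial, and choose a small normal subgroup $N$.

*Claim. There is a nodal model $V'$ of $V/N$ to which the action of $K/N$ lifts, and whose nodes lie over nodes of $V$.*

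The Claim finishes the proof. The stabilizer in $K/N$ of a node of $V'$ is contained in the image of $K_a$ for some node $a$ of $V$, so it is a 2-group. By induction $V'/(K/N)$ has a crepant resolution. Composing with $V'/(K/N)\to V/K$ gives a crepant resolution of $V/K$.

*Proof of the Claim.* By 3.3 we can take $V'=\operatorname{Bl}(V,N)$, unless $N$ is a four-group that fixes some nodes. In that case let $\Sigma$ be the finite set of these nodes. Away from $\Sigma$ we take $\operatorname{Bl}(V-\Sigma,N)$.

For $a\in\Sigma$, the 2-group $K_a$ permutes the three involutions of $N$, so it centralizes one of them, say $\sigma$. For a small connected $K_a$-invariant neighbourhood $U$ of $a$ put

$$U'=\operatorname{Bl}\bigl(\operatorname{Bl}(U,\langle\sigma\rangle),\,N/\langle\sigma\rangle\bigr).$$

By two applications of 3.3, this is a nodal model of $U/N$ whose nodes lie over $a$. The group $K_a$ acts on it.

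The two constructions agree over $(U-\{a\})/N$. Indeed, the fixed set of $N$ is finite by 3.2 (C), so we may assume that every $c\in U-\{a\}$ has a stabilizer $N_c$ of order at most two. If $N_c$ is trivial, nothing is blown up over $c$. If $N_c=\langle\sigma\rangle$, only the first blow-up changes anything over $c$. If $N_c$ is generated by another involution, only the second does. In each case the result is $\operatorname{Bl}(V-\Sigma,N)$ near the image of $c$. These identifications are the identity on a dense open set, so they are compatible.

Choose $\sigma$ and $U$ for one point in each $K$-orbit of $\Sigma$, transport the choices by $K$, and glue in the resulting spaces $U'$. This gives $V'$ with the required action. □

*Proof of the Theorem and the Supplement.* Put $K=\Gamma/\Gamma'$. By 1.2 and 2.1 we have $X(\Gamma)=\mathcal X/K$, and $K$ preserves $\omega$. By 1.1 and 2.2, Theorem 4.2 applies. We obtain a desingularization $\tilde X\to X(\Gamma)$ with a nowhere vanishing holomorphic three-form.

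It remains to consider the fundamental group. By the Lefschetz theorem ([GM, Part II, 1.2]), a smooth quasi-projective threefold has the same fundamental group as a general hyperplane section. For $\mathcal X_{\rm reg}$ this section is a smooth complete intersection surface, which is simply connected.

Let $\mathcal X^0\subset\mathcal X_{\rm reg}$ be the open set on which $K$ acts freely. Its complement has codimension at least two, so $\mathcal X^0$ is simply connected and $\pi_1(\mathcal X^0/K)=K$. Now $\mathcal X^0/K$ is the complement of a proper analytic subset of the manifold $\tilde X$. Hence $\pi_1(\tilde X)$ is a quotient of $K$. In particular $b_1(\tilde X)=0$.

Finally, if $K$ is a 2-group, we can take $N$ central of order two at every step. Each step is then a finite quotient followed by a blow-up, so all threefolds before the final small resolution are projective. □

## References

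[An] Andrianov, A. N.: *Quadratic forms and Hecke operators*, Grundlehren der math. Wiss. **286**, Springer (1987)

[BKR] Bridgeland, T., King, A., Reid, M.: *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. **14**, 535–554 (2001)

[CH] Cynk, S., Hulek, K.: *Higher-dimensional modular Calabi–Yau manifolds*, Canad. Math. Bull. **50**, 486–503 (2007)

[CST] Cesarino, N., Sferruzza, T., Tomassini, A.: *$\partial\bar\partial$-resolutions of finite quotients of balanced non-Kähler Calabi–Yau manifolds*, arXiv:2612.47248

[DMS] Dramburg, D., Meynet, S. N., Sangiovanni, A.: *5d SCFTs from untwisted orbifolds of the conifold*, arXiv:2612.19243

[FS1] Freitag, E., Salvati Manni, R.: *Some Siegel threefolds with a Calabi–Yau model*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **9**, 833–850 (2010)

[FS2] Freitag, E., Salvati Manni, R.: *Some Siegel threefolds with a Calabi–Yau model II*, arXiv:1001.0324

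[FS3] Freitag, E., Salvati Manni, R.: *On Siegel threefolds with a projective Calabi–Yau model*, arXiv:1103.2040

[GM] Goresky, M., MacPherson, R.: *Stratified Morse theory*, Springer (1988)

[GN] van Geemen, B., Nygaard, N. O.: *On the geometry and arithmetic of some Siegel modular threefolds*, J. Number Theory **53**, 45–87 (1995)

[Ig] Igusa, J.: *On Siegel modular forms of genus two (II)*, Amer. J. Math. **86**, 392–412 (1964)

[It] Ito, Y.: *Crepant resolution of trihedral singularities*, arXiv:alg-geom/9404008

[Jo] Joyce, D.: *On the topology of desingularizations of Calabi–Yau orbifolds*, arXiv:math/9806146

[Ma] Maass, H.: *Die Multiplikatorsysteme zur Siegelschen Modulgruppe*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 125–135 (1964)

[Mu] Mumford, D.: *Tata lectures on theta I*, Progress in Math. **28**, Birkhäuser (1983)

[Ro] Roan, S.-S.: *Minimal resolutions of Gorenstein orbifolds in dimension three*, Topology **35**, 489–508 (1996)

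[Ru] Runge, B.: *On Siegel modular forms, part I*, J. reine angew. Math. **436**, 57–85 (1993)
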